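\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\veps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof of the tileability of $D_{1,1,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Araujo and Xiang proved that $D_{1,1,2}$, the strongly connected tournament on four vertices, perfectly tiles every large semi-regular near-tournament whose order is a multiple of $4$. We give a short self-contained proof, without the regularity lemma, the nibble or a stability argument. It applies to all large oriented graphs on $n\in4\mathbb N$ vertices with minimum semi-degree at least $0.499n$.
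\end{abstract}

\maketitle

\section{Introduction}

A \emph{perfect $H$-tiling} of a graph or digraph $G$ is a family of copies of $H$ whose vertex sets partition $V(G)$. For graphs, the minimum degree that forces such a tiling is known exactly for cliques, by the Hajnal--Szemer\'edi theorem, and up to an additive constant for every $H$, by work of K\"uhn and Osthus~\cite{KO}.

We consider \emph{oriented graphs}, that is, digraphs with no loops and at most one edge on each pair of vertices. The \emph{minimum semi-degree} $\delta^0(G)$ is the least number that occurs as an in-degree or an out-degree in $G$. If $G$ has $n$ vertices, then $\delta^0(G)\le\lfloor (n-1)/2\rfloor$, and in the case of equality $G$ is a \emph{semi-regular near-tournament}. Even equality does not force a copy of every fixed $H$~\cite{BH}, which leads to the following notion (see~\cite{DHLMPT,AX}).

\begin{definition}[Tileable]
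An oriented graph $H$ is \emph{tileable} if all sufficiently large semi-regular near-tournaments of order divisible by $|V(H)|$ have perfect $H$-tilings.
\end{definition}

Keevash and Sudakov~\cite{KS} showed that semi-degree close to $n/2$ allows one to cover all but three vertices by disjoint copies of the consistently oriented triangle $C_3$. Li and Molla~\cite{LM} proved that $C_3$ is tileable, and Wang, Yan, and Zhang~\cite{WYZ} did the same for longer consistently oriented cycles.

Let $D_{a,b,c}$ consist of three disjoint transitive tournaments, of orders $a$, $b$ and $c$, with all edges from the first to the second, from the second to the third, and from the third to the first. The main technical result of Araujo and Xiang~\cite{AX} is the following.

\begin{theorem}[Araujo, Xiang~\cite{AX}]\label{thm:AX}
$D_{1,1,2}$ is tileable.
\end{theorem}

Their proof obtains an almost perfect tiling from the Keevash--Sudakov theorem with the regularity and blow-up lemmas. It completes the tiling by lattice-based absorption and structural results from~\cite{LM}, and treats an extremal case separately. Chen, Lu, Wang, and Zhang~\cite{CLWZ} later determined which $D_{a,b,c}$ tile all large semi-regular tournaments of suitable order, using the regularity lemma, dependent random choice and absorption. For $D_{1,1,2}$, their argument already avoids the extremal case and works whenever $\delta^0(G)\ge(1/2-\eta)n$, for an unspecified $\eta>0$.

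We give an elementary proof of this stronger statement, with an explicit constant.

\begin{theorem}\label{thm:main}
If $n$ is a sufficiently large multiple of $4$, then every oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge0.499n$ has a perfect $D_{1,1,2}$-tiling.
\end{theorem}

Theorem~\ref{thm:AX} follows, since $\lfloor(n-1)/2\rfloor\ge0.499n$ for $n\ge1000$.

The proof rests on one observation: \emph{every} vertex forms a copy of $D_{1,1,2}$ with roughly three quarters of all copies of $C_3$, or more. This is used twice. First, it gives a random copy of $D_{1,1,2}$ that covers all vertices with exactly the same probability. If we keep deleting such copies, the normalized degrees are martingales, and we reach an almost perfect tiling. Second, as three quarters is more than one half, any two vertices can replace each other in many copies of $D_{1,1,2}$, which is all that absorption requires.

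Several ingredients come from earlier work. The absorbing method is due to R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}, and our absorbers are those of Lo and Markstr\"om~\cite{LoM}. The number of triangles at a vertex is estimated as in~\cite[Lemma~2.1]{KS}. Random greedy processes guided by a fractional matching appear in work of Cuckler and Kahn~\cite{CK} and of Kwan, Safavi, and Wang~\cite{KSW}; we choose a new fractional tiling at every step, so that there are no error terms to track. We prove everything we need, apart from the separating hyperplane theorem and the inequalities of Chernoff and Azuma.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} contains some remarks.

\subsection*{Notation}
We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhood of $v$, and $e(X,Y)$ for the number of edges from $X$ to $Y$. A \emph{triangle} always means a copy of $C_3$, and a \emph{tile} is a copy of $D\coloneqq D_{1,1,2}$. Both are identified with their vertex sets. Thus a tile consists of an edge $xy$ and two adjacent vertices, each of which forms a triangle with $xy$. For a real function $g$ on the vertices, $g(X)\coloneqq\sum_{x\in X}g(x)$.

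\section{The tileability of $D_{1,1,2}$}\label{sec:proof}

Fix $\veps\coloneqq1/800$. We call an oriented graph $G$ on $n\geq 1$ vertices \emph{nearly regular} if $\delta^0(G)\ge(1/2-\veps)n$. A vertex $v$ \emph{extends} a triangle $T$ if $T\cup\{v\}$ is a tile.

We use the following standard bounds (see~\cite[Chapter~2]{JLR}). If $Y$ is binomial, then $\PP(Y\le\EE Y/2)\le e^{-\EE Y/8}$ (Chernoff). If $Y_0,\dots,Y_r$ is a martingale with $|Y_i-Y_{i-1}|\le a_i$, then $\PP(Y_r\le Y_0-\eta)\le\exp(-\eta^2/(2\sum_i a_i^2))$ for all $\eta>0$ (Azuma).

\subsection{Extending triangles}

An oriented graph on $k$ vertices has at most $k^3/24$ triangles~\cite{KB}. Indeed, we may assume it is a tournament, and then by convexity the number of triangles is
\[
\binom k3-\sum_u\binom{|N^+(u)|}{2}\le\binom k3-\frac{k(k-1)(k-3)}{8}=\frac{k^3-k}{24}.
\]

\begin{lemma}\label{lem:count}
Let $G$ be a nearly regular oriented graph on $n$ vertices, and let $T$ be a uniformly random triangle of $G$. Then
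\begin{itemize}
\item[(a)] $\PP(v\in T)\le3.13/n$ for every vertex $v$;
\item[(b)] $\PP(v\text{ extends }T)\ge0.73$ for every vertex $v$;
\item[(c)] $\PP(T\subseteq Z)\le0.02$ for every set $Z\subseteq V(G)$ that contains no tile.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $v$, and let $A=N^+(v)$, $B=N^-(v)$ and $C=V(G)\setminus(A\cup B)$. Then $|A|$ and $|B|$ are within $\veps n$ of $n/2$, and $|C|\le2\veps n$. Note that $v\in C$.

(a) Each vertex of $A$ has at least $(1/2-3\veps)n$ out-neighbors in $A\cup B$, and $A$ spans at most $|A|^2/2$ edges. Hence
\[
e(A,B)\ge|A|\left(\Big(\frac12-3\veps\Big)n-\frac{|A|}2\right)\ge\Big(\frac12-\veps\Big)\Big(\frac14-\frac{7\veps}2\Big)n^2\ge\Big(\frac18-2\veps\Big)n^2=0.98\cdot\frac{n^2}8.
\]
Counting in-neighbors gives the same bound for $e(B,A)$. Since $e(A,B)+e(B,A)\le n^2/4$, we also have $e(A,B)\le1.02n^2/8$. Now $e(A,B)$ is the number of triangles through $v$, and $v$ was arbitrary. So $G$ has at least $0.98n^3/24$ triangles, and $\PP(v\in T)\le 3\cdot1.02/(0.98n)\le3.13/n$.

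(b) Suppose that $T$ lies in $A\cup B$ and meets both sets. Going around $T$, we find an edge $xy$ from $A$ to $B$. Both $v$ and the third vertex of $T$ form a triangle with $xy$, and these two vertices are adjacent, so $v$ extends $T$. Thus $v$ can fail to extend $T$ only if $T$ meets $C$, lies in $A$, or lies in $B$. By (a) and the bound $k^3/24$, this has probability at most
\[
2\veps\cdot3.13+\frac{2(1/2+\veps)^3}{0.98}<0.008+0.258<0.27.
\]

(c) Given an edge inside $Z$, the vertices of $Z$ that form a triangle with it are pairwise non-adjacent, so there are at most $2\veps n$ of them. Hence $Z$ contains at most $\frac13\cdot\frac{n^2}2\cdot2\veps n$ triangles, and $\PP(T\subseteq Z)\le8\veps/0.98<0.02$.
\end{proof}

\subsection{Almost perfect tiling via a martingale}

We first find a perfect fractional $D$-tiling, stated as a probability distribution.

\begin{lemma}\label{lem:frac}
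Every nearly regular oriented graph $G$ on $n$ vertices has a random tile $Q$ such that $\PP(v\in Q)=4/n$ for every vertex $v$.
\end{lemma}

\begin{proof}
Tiles exist by Lemma~\ref{lem:count}(b). If the statement fails, then the vector $(4/n,\dots,4/n)$ lies outside the convex hull of their indicator vectors. A separating hyperplane gives $g\colon V(G)\to\mathbb R$ with $g(Q)>\frac4n\,g(V(G))$ for every tile $Q$. Such a function is not constant. After adding a constant and rescaling, we may assume that $g\ge0$, that $g(v)=0$ for some vertex $v$, and that $g(V(G))=n$. Now $g(Q)>4$ for every tile $Q$.

In particular, the set $Z=\{u:g(u)\le1\}$ contains no tile. A triangle $T$ not contained in $Z$ has $g(T)>1$, and a triangle extended by $v$ has $g(T)=g(T\cup\{v\})>4$. So every triangle satisfies
\[
g(T)\ge\mathbf 1[T\not\subseteq Z]+3\cdot\mathbf 1[v\text{ extends }T].
\]
For a uniformly random $T$, the three parts of Lemma~\ref{lem:count} now give
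\[
3.13\ge\sum_u g(u)\,\PP(u\in T)=\EE\, g(T)\ge0.98+3\cdot0.73=3.17,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:almost}
Let $\eta=10^{-4}$ and let $n$ be sufficiently large. Every oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge(1/2-\veps+\eta)n$ has disjoint tiles covering all but at most $n^{1/4}$ vertices.
\end{lemma}

\begin{proof}
Put $n_i=n-4i$, and let $r$ be least with $n_r\le n^{1/4}$. We define random sets $W_0,\dots,W_r$, starting from $W_0=V(G)$. If $G[W_i]$ is nearly regular, we draw a tile $Q_i$ of $G[W_i]$ from the distribution of Lemma~\ref{lem:frac} and set $W_{i+1}=W_i\setminus Q_i$. Otherwise the process is \emph{stuck}, and we set $W_{i+1}=W_i$. Once stuck, it stays stuck.

Fix $X\subseteq V(G)$ and let $Y_i=|X\cap W_i|/|W_i|$. If the process is stuck, then $Y_{i+1}=Y_i$. If not, then $|W_i|=n_i$ and
\[
Y_{i+1}-Y_i=\frac{4Y_i-|X\cap Q_i|}{n_{i+1}}.
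\]
Given the past, $Q_i$ contains each vertex of $W_i$ with probability $4/n_i$, so $|X\cap Q_i|$ has mean $4Y_i$. Therefore $(Y_i)$ is a martingale with $|Y_i-Y_{i-1}|\le4/n_i$. As
\[
\sum_{i=1}^r\frac{16}{n_i^2}\le\sum_{i=1}^r\left(\frac4{n_{i+1}}-\frac4{n_i}\right)\le\frac4{n_{r+1}}\le5n^{-1/4},
\]
Azuma's inequality gives $\PP(Y_r\le Y_0-\eta)\le\exp(-\eta^2n^{1/4}/10)<1/(2n)$.

Apply this to the $2n$ sets $N^+(v)$ and $N^-(v)$, each of which has $Y_0\ge1/2-\veps+\eta$. By the union bound, there is an outcome in which $G[W_r]$ is nearly regular. In this outcome the process was never stuck, so $Q_0,\dots,Q_{r-1}$ cover all but $n_r$ vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to deal with the uncovered vertices.

\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
Let $G$ be a nearly regular oriented graph on $n$ vertices, with $n$ sufficiently large. There is a set $S$ of at most $12\lceil n^{1/3}\rceil$ vertices such that $G[S\cup U]$ has a perfect $D$-tiling whenever $U\subseteq V(G)\setminus S$, $|U|\le n^{1/4}$ and $4$ divides $|U|$.
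\end{lemma}

\begin{proof}
A \emph{gadget} is a sequence $(T_0,T_1,T_2,T_3)$ of triangles. Let $w_1,w_2,w_3$ be the vertices of $T_0$, listed according to a fixed ordering of $V(G)$. The gadget \emph{absorbs} a quadruple $(u_0,u_1,u_2,u_3)$ of vertices if $u_0$ extends $T_0$ and, for $i=1,2,3$, both $u_i$ and $w_i$ extend $T_i$. When all sixteen vertices are distinct, the three tiles $T_i\cup\{w_i\}$ then partition the vertices of the gadget, while the four tiles $T_i\cup\{u_i\}$ partition these vertices together with the quadruple.

Form $k=\lceil n^{1/3}\rceil$ gadgets from $4k$ independent uniformly random triangles. By Lemma~\ref{lem:count}(b), any two given vertices both extend a random triangle with probability at least $0.46$. Conditioning on $T_0$, we see that each gadget absorbs a given quadruple with probability at least $0.73\cdot0.46^3>0.07$. By Chernoff's bound, with probability at least $1-n^4e^{-0.07k/8}=1-o(1)$, every quadruple is absorbed by at least $0.035k\ge n^{1/4}$ of the gadgets. By Lemma~\ref{lem:count}(a), two of the triangles intersect with probability less than $10/n$, so all $4k$ are pairwise disjoint with probability $1-O(k^2/n)=1-o(1)$.

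Fix an outcome with both properties. Discard the gadgets that absorb no quadruple, and let $S$ be the set of vertices of the remaining ones. Given $U$, split it into quadruples and greedily assign to each its own gadget that absorbs it. Tile each assigned gadget together with its quadruple, and tile every other gadget by its three tiles $T_i\cup\{w_i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $0.499>1/2-\veps$, the graph $G$ is nearly regular. Let $S$ be given by Lemma~\ref{lem:absorb}; taking $U=\emptyset$ shows that $4$ divides $|S|$. For large $n$,
\[
\delta^0(G-S)\ge0.499n-|S|\ge0.49885n=(1/2-\veps+10^{-4})n.
\]
By Lemma~\ref{lem:almost}, disjoint tiles cover all of $G-S$ except for a set $U$ of at most $n^{1/4}$ vertices. As $4$ divides $n$ and $|S|$, it divides $|U|$. A perfect $D$-tiling of $G[S\cup U]$ completes the tiling of $G$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

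\subsection{Non-tileability}

Araujo and Xiang~\cite{AX} also proved that $D_{s,s,s}$ is not tileable for $s\ge2$. We note that an exchange argument can replace the case analysis in their proof.

Their construction is as follows. Let $m$ be an even multiple of $s$. Take semi-regular tournaments on sets $V_1,V_2,V_3$ of sizes $m-1,m,m+1$, and add all edges from $V_1$ to $V_2$, from $V_2$ to $V_3$, and from $V_3$ to $V_1$. The out-degrees are $3m/2-1$ in $V_1\cup V_3$, and $3m/2$ or $3m/2+1$ in $V_2$. Match the vertices of out-degree $3m/2+1$ into $V_3$ and reverse the edges of this matching $M$. The result is a semi-regular tournament on $3m$ vertices. A triangle with no edge in $M$ lies in one part or meets all three. Since $|V_1|\not\equiv|V_2|\pmod3$, no perfect $C_3$-tiling avoids $M$.

It therefore suffices to show that every copy of $D_{s,s,s}$ has a perfect $C_3$-tiling that avoids $M$. Split the copy into $s$ triangles, each meeting its three classes, using as few edges of $M$ as possible. Suppose that one of them, $xyz$, has $xy\in M$, and let $x'y'z'$ be another, with the classes in the same order. Exchanging $x$ with $x'$ removes $xy$ and can introduce no edge of $M$ other than $zx'$. Exchanging $y$ with $y'$ removes $xy$ and can introduce none other than $y'z$. At most one of these two edges lies in the matching $M$, so one of the exchanges contradicts minimality.

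\subsection{Semi-degree thresholds}

We have not optimized the constant $0.499$. It cannot be lowered below $3/8$: the tournament $D$ has a Hamilton cycle, and there are oriented graphs of semi-degree $3n/8-O(1)$ that cannot be partitioned into consistently oriented cycles~\cite{KKO}.

\begin{question}
What is the infimum of the constants that can replace $0.499$ in Theorem~\ref{thm:main}?
\end{question}

\end{document}
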